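\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\QED}{\mbox{\rule[-1.5pt]{6pt}{10pt}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\capa}{\mathop{\mathrm{cap}}\nolimits}
\newtheorem{claim}{Claim}
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{lemma}[claim]{Lemma}

\begin{document}

\title{Eigenvalue asymptotics for a punctured $\delta$-interaction:
non-smooth surfaces, the second term, and higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
\noindent MSC numbers: 35J10, 35P15, 81Q10 \\
KEYWORDS: singular interaction, punctured surface, multiple eigenvalue,
capacity
\vspace{5mm}

\noindent {\small {\bf Abstract.} Let $\Sigma\subset\R^n$ carry a measure
which grows at most like $r^d$ on balls of radius $r$, with $d>n-2$, and let
$S\subset\Sigma$ be any set of small measure. We find two terms of the
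expansion of every eigenvalue of $-\Delta-\beta\delta(\cdot-\Sigma\setminus
S)$ issuing from an isolated eigenvalue of the unpunctured operator. The
errors are relative to the shift of the branch considered, and the error of
the first term is optimal. For a shrinking hole in a hypersurface the second
term is explicit and detects corners and conical points. For supports of
codimension $2\le k<4$ we show that the measure of the hole has to be replaced
by a capacity, whose asymptotics we compute for manifolds of codimension two
and three in any dimension.}
\end{quote}
\bigskip


\section{Introduction}

Schr\"odinger operators of the form $-\Delta-\beta\delta(\cdot-\Sigma)$
describe a particle attracted to a thin set $\Sigma\subset\R^n$; see
\cite{BEKS} for their construction and \cite{Ex} for a survey. Exner and
Yoshitomi \cite{EY} asked how an isolated eigenvalue $\mu$ moves when a set
$S_\epsilon$, lying within the distance $\OO(\epsilon)$ of a point
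$0\in\Sigma$, is removed from the support. For compact hypersurfaces of class
$C^r$, $r>n/2$, and for some infinite planar curves, they proved that
\begin{equation}\label{EY}
\lambda_j(\epsilon)=\mu+\beta\,\mathrm{meas}(S_\epsilon)\,s_j
+o(\epsilon^{n-1}).
\end{equation}
Here $s_j$ are the eigenvalues of the matrix
$(\varphi_i(0)\overline{\varphi_j(0)})$ formed from an orthonormal basis of
the eigenspace. This matrix has rank at most one, so (\ref{EY}) gives the size
of the shift for at most one branch. Three questions were left open in
\cite{EY}: the next term, non-smooth surfaces, and supports of codimension two
and three. The only further result on them known to us is due to Exner and
Kondej \cite{EK}, who found a shift of order $\epsilon\ln(1/\epsilon)$ for a
curve in $\R^3$ with a gap of length $2\epsilon$.

More is known about holes in the configuration space. For Dirichlet holes the
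shift is governed by a capacity \cite{Co,AFHL}, and the individual branches of
a multiple eigenvalue are described in \cite{ALM}. There are analogues for the
fractional Laplacian \cite{AFN,FRS2}, for Robin conditions \cite{FRS1}, and
for abstract operators with compact resolvent \cite{BS}.

In this paper we answer the three questions of \cite{EY}.
Theorem~\ref{main}, proved in Section~3, gives two terms for every branch. It
needs neither smoothness nor compactness of $\Sigma$, and the hole is only
required to have a small measure. Theorems~\ref{second} and \ref{branches},
proved in Section~4, evaluate these terms for a hole shrinking to a point.
Section~5 deals with codimensions from two up to four. The two parts together
cover all dimensions $d>n-4$ of the support, that is, the whole range in which
a $d$-dimensional set can carry a singular perturbation of the Laplacian.


\section{The main results}

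Let $n\ge2$ and let $m$ be a Radon measure on $\R^n$ with support $\Sigma$. We
write $|S|:=m(S)$ for Borel sets $S\subset\Sigma$ and assume the following.
\begin{description}
\item{(H.1)} There are $d\in(n-2,n]$ and $c_0>0$ such that
$m(B(x,r))\le c_0r^d$ for all $x\in\R^n$ and $0<r\le1$.
\end{description}
With $d=n-1$ this includes the surface measure on any finite union of compact
Lipschitz hypersurfaces, with or without boundary, and on the infinite curves
of \cite{EY}. Fractal supports are allowed too. Fix $\beta>0$. The form
$$ q_S[u]:=\|\nabla u\|^2_{L^2(\R^n)}-\beta\int_{\Sigma\setminus S}|u|^2\,dm,
\qquad u\in H^1(\R^n), $$
is closed and bounded from below \cite{BEKS}. Let $H_S$ be the associated
operator and $H:=H_\emptyset$.
\begin{description}
\item{(H.2)} $\mu$ is an isolated eigenvalue of $H$ of finite multiplicity
$N$.
\end{description}
We denote the eigenspace by $E$ and fix a compact interval $I$ which contains
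$\mu$ in its interior and no other point of $\sigma(H)$. The elements of $E$
are bounded and continuous, as we check in Section~3. Eigenvalues of a
quadratic form on $E$ always refer to the scalar product of $L^2(\R^n)$ and
are listed in non-decreasing order.

Let $G_\kappa$ be the convolution kernel of $(-\Delta+\kappa^2)^{-1}$ and
$G:=G_1$. We denote by $\sigma_j(S)$ and $b_j(S)$, $1\le j\le N$, the
eigenvalues of the following two forms on $E$, respectively:
$$ \int_S|\varphi|^2dm,\qquad
\beta\int_S|\varphi|^2dm-\beta^2\!\int_S\!\int_S
G(x-y)\varphi(x)\overline{\varphi(y)}\,dm(x)\,dm(y). $$
Put $\gamma:=1-(n-2)/d$, so that $\gamma=1/(n-1)$ for a hypersurface, and
$$ \omega(t):=\begin{cases}t^\gamma,&n\ge3,\\ t\ln(1/t),&n=2,\end{cases}
\qquad
\omega_2(t):=\begin{cases}t^{2\gamma},&\gamma<1/2,\\
t\ln(1/t),&\gamma=1/2,\\ t,&\gamma>1/2,\end{cases} $$
with $\omega(0)=\omega_2(0)=0$. As $t\to0$ we have
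$t+\omega(t)^2=\OO(\omega_2(t))$ and $\omega_2(t)=o(\omega(t))$.

\begin{theorem}\label{main}
Assume (H.1) and (H.2). There are $t_0,C>0$ such that for every Borel set
$S\subset\Sigma$ with $|S|\le t_0$ the spectrum of $H_S$ in $I$ consists of
exactly $N$ eigenvalues $\lambda_1(S)\le\dots\le\lambda_N(S)$, counted with
multiplicity, and
\begin{align}
|\lambda_j(S)-\mu-\beta\sigma_j(S)|&\le C\,\omega(|S|)\,\sigma_j(S),
\label{one}\\
|\lambda_j(S)-\mu-b_j(S)|&\le C\,\omega_2(|S|)\,\sigma_j(S) \label{two}
\end{align}
for $1\le j\le N$.
\end{theorem}

Both errors are proportional to $\sigma_j(S)$, so the theorem gives the shift
of each branch however small it is. The factor $\omega$ in (\ref{one}) is
optimal. Indeed, let $N=1$, let the eigenfunction be nonzero at the origin,
and take $S=\Sigma\cap B(0,\epsilon)$ with $|S|\ge c\epsilon^d$. Then
$$ \beta\sigma_1(S)-b_1(S)\ge c'|S|^2G(2\epsilon)
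\ge c''\omega(|S|)\,\sigma_1(S) $$
for small $\epsilon$, while the error in (\ref{two}) is of lower order.

We turn to holes shrinking to the origin. Let $\{\varphi_i\}$ be an
orthonormal basis of $E$, let $a_n$ be the area of the unit sphere in $\R^n$,
and put
$$ \Pi(x):=\sum_{i=1}^N|\varphi_i(x)|^2,\qquad \ell:=\ln\frac1\epsilon,\qquad
V_\epsilon:=\frac1{a_n}\int_{\epsilon<|y|<1}\frac{y}{|y|^n}\,dm(y). $$
If $d=n-1$, then $V_\epsilon=\OO(\ell)$.

\begin{theorem}\label{second}
Assume (H.1) with $d=n-1$, and (H.2). As $\epsilon\to0$, the following
relations hold uniformly in Borel sets
$S\subset\{x\in\Sigma;\:|x|\le\epsilon\}$. For $j<N$ we have
$0\le\lambda_j(S)-\mu\le C\epsilon^2|S|$, and
\begin{equation}\label{log}
\lambda_N(S)=\mu+\beta\,\Pi(0)|S|+\beta^2\Pi(0)\Big(2V_\epsilon\cdot\!\int_S
x\,dm-\frac{\delta_{n,2}}{2\pi}|S|^2\ell\Big)+\OO(\epsilon|S|).
\end{equation}
If $n\ge3$, then moreover
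\begin{equation}\label{newton}
\lambda_N(S)=\mu+\beta\int_S\Pi\,dm-\frac{\beta^2\Pi(0)}{(n-2)a_n}
\int_S\!\int_S\frac{dm(x)\,dm(y)}{|x-y|^{n-2}}+\OO(\epsilon^2\ell\,|S|).
\end{equation}
\end{theorem}

Thus (\ref{EY}) is true without any smoothness, and its error is
$\OO(\epsilon^n\ell)$. The following examples, with $m$ the length or surface
measure, show how the second term depends on the shape of $\Sigma$.

(a) Let $n=2$, and let $\Sigma$ consist near the origin of $p$ arcs of class
$C^2$ issuing from it. Denote by $v$ the sum of their unit tangent vectors
there, and remove the initial piece of length $\epsilon$ from each arc. Then
$V_\epsilon=v\ell/2\pi+\OO(1)$ and $\int_Sx\,dm=v\epsilon^2/2+\OO(\epsilon^3)$,
so
$$ \lambda_N=\mu+p\beta\,\Pi(0)\,\epsilon-\frac{\beta^2\Pi(0)}{2\pi}
\,(p^2-|v|^2)\,\epsilon^2\ln\frac1\epsilon+\OO(\epsilon^2). $$
The factor $p^2-|v|^2$ equals $4$ at a smooth point, $4\sin^2(\vartheta/2)$ at
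a corner of opening $\vartheta$, and $0$ at an endpoint.

(b) Let $n\ge3$, let $\Sigma$ coincide near the origin with the cone over a
Lipschitz hypersurface $L$ of the unit sphere, and put
$v:=\int_L\theta\,d\theta$. For $S=\Sigma\cap B(0,\epsilon)$ we get
$$ \lambda_N=\mu+\beta\,\Pi(0)|S|+\frac{2\beta^2\Pi(0)|v|^2}{na_n}\,
\epsilon^n\ln\frac1\epsilon+\OO(\epsilon^n). $$
Together with (a), this shows that the error $\OO(\epsilon^n\ell)$ is optimal
in every dimension.

(c) At a smooth point in dimension $n\ge3$ the logarithm is absent. For
instance, if $n=3$ and $S=\Sigma\cap B(0,\epsilon)$, then (\ref{newton}) and
the value $16\pi/3$ of $\iint|x-y|^{-1}$ for the unit disc give
$$ \lambda_N=\mu+\beta\,\Pi(0)\Big(\pi\epsilon^2-\frac43\,\beta\epsilon^3\Big)
+\OO(\epsilon^4\ell). $$

At a smooth point the remaining branches can be evaluated as well. Suppose
that near the origin $\Sigma$ is a $C^\infty$ hypersurface and $m$ is its
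surface measure. Let $X$ be a smooth parametrization such that $X(0)=0$ and
$DX(0)$ is an isometry. For $\varphi\in E$ the function $\varphi\circ X$ is
smooth near $0$, by repeated use of the regularity theorem for transmission
problems \cite[Chap.~4]{Mc}. Let $\pi_r\varphi$ be the homogeneous part of
degree $r$ of its Taylor series, and set
$$ E_r:=\{\varphi\in E;\:\pi_i\varphi=0\ \mbox{for}\ i<r\},\qquad
F_r:=E_r\ominus E_{r+1}. $$
Given a bounded Borel set $\Omega\subset\R^{n-1}$ of positive measure, define
$$ Q_r[\varphi]:=\mathrm{dist}^2_{L^2(\Omega)}\Big(\pi_r\varphi,\
\sum_{i<r}\pi_iF_i\Big),\qquad\varphi\in F_r. $$

\begin{theorem}\label{branches}
In this situation let (H.1), (H.2) hold and let
$S_\epsilon=X(\epsilon\Omega)$. Each form $Q_r$ is positive definite, and to
each of its eigenvalues $c$, counted with multiplicity, corresponds a branch
$$ \lambda_j(S_\epsilon)=\mu+\beta c\,\epsilon^{n-1+2r}
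\big(1+\OO(\epsilon\ell)\big). $$
The other $\dim\bigcap_rE_r$ branches equal $\mu+\OO(\epsilon^M)$ for every
$M$.
\end{theorem}

Our starting point is the classical Feshbach--Schur reduction to $E$. Since
the perturbation is positive, the reduced matrix has the form $\Phi^*B\Phi$
with $B$ close to the identity, and the min-max principle turns this into a
relative bound for each eigenvalue, as in Ostrowski's theorem for matrices.
The triangular factorization used for Theorem~\ref{branches} follows the
corrigendum to \cite{ALM}.


\section{Proof of Theorem~\ref{main}}

We state the reduction abstractly, because it will be used again in Section~5.
Let $A$ be a self-adjoint operator bounded from below, with form domain
$\mathcal Q$. Let $\mu,E,N,I$ be related to $A$ as they were to $H$ above, let
$P$ be the orthogonal projection onto $E$, and let
$R(z):=(A-z)^{-1}(1-P)$, $z\in I$, be the reduced resolvent. Given a bounded
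operator $W$ from $\mathcal Q$ to a Hilbert space, put
$$ \tau:=\|W\|^2,\qquad\Phi:=W|_E,\qquad K(z):=WR(z)W^*. $$

\begin{lemma}\label{reduction}
There are $\tau_0,C>0$, independent of $W$, such that for $\tau\le\tau_0$ we
have $\|K(z)\|\le C\tau\le1/2$, the spectrum of the form sum $A+W^*W$ in $I$
consists of $N$ eigenvalues $\lambda_1\le\dots\le\lambda_N$, and
\begin{equation}\label{red}
(1-C\tau\nu_j)\,\nu_j\le\lambda_j-\mu\le\nu_j,
\end{equation}
where $\nu_j$ is the $j$-th eigenvalue of $\Phi^*(1+K(\mu))^{-1}\Phi$. In
particular, $\lambda_j-\mu$ equals the $j$-th eigenvalue of $\Phi^*\Phi$
multiplied by $1+\OO(\tau)$.
\end{lemma}

\noindent{\sl Proof.} The operators $R(z)$ and $R'(z)=R(z)^2\ge0$ are bounded
from $\mathcal Q^*$ to $\mathcal Q$, uniformly on $I$. Hence $K(z)$ is
self-adjoint and non-decreasing in $z$, and $\|K(z)\|+\|K'(z)\|\le C\tau$.

Write $u=e+v$ with $e=Pu$, and put $h=Wu$. The equation $(A+W^*W-z)u=f$ is
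equivalent to the system
$$ v=R(z)(f-W^*h),\qquad (1+K(z))h=\Phi e+WR(z)f,\qquad
(\mu-z)e+\Phi^*h=Pf. $$
The first two equations determine $h$ and $v$ in terms of $e$ and $f$. With
$M(z):=\Phi^*(1+K(z))^{-1}\Phi$, the third one becomes
$$ (M(z)+\mu-z)\,e=Pf-\Phi^*(1+K(z))^{-1}WR(z)f. $$
Thus $z\in I$ belongs to the spectrum of $A+W^*W$ if and only if $z-\mu$ is an
eigenvalue of $M(z)$, and the multiplicities agree.

The ordered eigenvalues $\nu_j(z)$ of $M(z)$ are continuous and non-increasing
in $z$, and they lie in $[0,C\tau]$. For small $\tau$ each equation
$z-\mu=\nu_j(z)$ therefore has exactly one solution $\lambda_j\in I$, and
$\mu\le\lambda_1\le\dots\le\lambda_N$. For $z\ge\mu$ we have
$$ 0\le(1+K(\mu))^{-1}-(1+K(z))^{-1}\le C\tau(z-\mu)(1+K(\mu))^{-1}. $$
By the min-max principle, $(1-C\tau(z-\mu))\nu_j\le\nu_j(z)\le\nu_j$. Taking
$z=\lambda_j$ we obtain (\ref{red}). The last claim follows in the same way
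from $(1+K(\mu))^{-1}=1+\OO(\tau)$. \QED
\medskip

Next we estimate the kernels. The function $G$ is positive and radially
decreasing, it decays exponentially together with its derivatives, and its
singularity is that of the Newton kernel, logarithmic if $n=2$. The measure
$\tilde m:=m+dx$ also satisfies (H.1). Summing over dyadic annuli, we get for
$0\le a<d$ and $r\le1$
\begin{equation}\label{dyadic}
\int_{B(x,r)}\frac{d\tilde m(y)}{|x-y|^a}\le Cr^{d-a},\qquad
\int_{B(x,r)}\ln\frac r{|x-y|}\,d\tilde m(y)\le Cr^d.
\end{equation}
Put $\Lambda(x,y):=\int G(x-z)G(z-y)\,d\tilde m(z)$ and
$s:=\min\{|x-y|,1\}$. If $\gamma>1/2$, then $\Lambda$ is bounded by the
Schwarz inequality. Otherwise we integrate separately over $B(x,s/2)$,
$B(y,s/2)$ and the rest of the space, where we use
$G(x-z)G(z-y)\le G(x-z)^2+G(z-y)^2$. This gives $\Lambda\le Cs^{d-2(n-2)}$ for
$\gamma<1/2$ and $\Lambda\le C\ln(2/s)$ for $\gamma=1/2$. Now split $S$ into
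the parts inside and outside $B(x,|S|^{1/d})$. By (\ref{dyadic}),
\begin{equation}\label{schur}
\sup_x\int_SG(x-y)\,dm(y)\le C\omega(|S|),\qquad
\sup_x\int_S\Lambda(x,y)\,dm(y)\le C\omega_2(|S|).
\end{equation}

Let $T_S:H^1(\R^n)\to L^2(S,m)$ be the trace map and $R_0:=(1-\Delta)^{-1}$.
We use the standard fact that $R_0T_S^*f=G*(fm)$ and that the trace of this
function is given by the same integral \cite[Sec.~2]{BEKS}. In particular,
$\mathsf G_S:=T_SR_0T_S^*$ is the integral operator with kernel $G(x-y)$, and
the Schur test gives
$$ \|T_S\|^2=\|\mathsf G_S\|\le C\omega(|S|). $$
Since $q_S[u]=q_\emptyset[u]+\beta\|T_Su\|^2$, Lemma~\ref{reduction} applies
with $A=H$ and $W=\beta^{1/2}T_S$. The eigenvalues of $\Phi^*\Phi$ are
$\beta\sigma_j(S)$, so we have proved the count of eigenvalues and
(\ref{one}).

Every $\varphi\in E$ belongs to $L^2(\tilde m)$ and satisfies
\begin{equation}\label{eigen}
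\varphi=(1+\mu)\,G*\varphi+\beta\,G*(\varphi m).
\end{equation}
There is an $r_0>1$ such that $\sup_x\int G(x-y)^r\,d\tilde m(y)<\infty$ for
$1\le r\le r_0$. By Young's inequality the kernel $G(x-y)$ maps
$L^p(\tilde m)$ to $L^q(\tilde m)$ whenever $0\le1/p-1/q\le1-1/r_0$. Finitely
many applications of (\ref{eigen}) show that $\varphi\in L^\infty(\tilde m)$.
The right-hand side of (\ref{eigen}) is then bounded and continuous, because
by (\ref{dyadic}) it is the uniform limit of the same expressions with $G$
replaced by $\min\{G,M\}$, $M\to\infty$. In particular,
$\|T_SP\|^2\le C|S|$.

To prove (\ref{two}) we compare $R:=R(\mu)$ with $R_0$. Define
$\tilde T:H^1(\R^n)\to L^2(m)\oplus L^2(\R^n)$ by $\tilde Tu=(T_\Sigma u,u)$,
and let $U:=\beta\oplus(1+\mu)$. Then $H-\mu=R_0^{-1}-\tilde T^*U\tilde T$,
which gives
$$ R=R_0(1-P)+R_0\tilde T^*U\tilde TR,\qquad
R=(1-P)R_0+R\tilde T^*U\tilde TR_0. $$
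Insert the second identity into the first and put $Y:=\tilde TR_0T_S^*$. We
obtain
$$ T_SRT_S^*-\mathsf G_S=-T_SR_0PT_S^*+Y^*U\big(Y-\tilde TPR_0T_S^*
+\tilde TR\tilde T^*UY\big). $$
The kernel of $Y^*Y$ is $\Lambda$, so $\|Y\|^2\le C\omega_2(|S|)$ by
(\ref{schur}). The operator $R_0T_S^*:L^2(S,m)\to L^2(\R^n)$ is a component of
$Y$, while $\tilde TP$ and $\tilde TR\tilde T^*$ are bounded and independent
of $S$. Consequently,
$$ \|T_SRT_S^*-\mathsf G_S\|\le C\|Y\|\big(\|Y\|+|S|^{1/2}\big)
\le C\omega_2(|S|). $$
As $\omega^2=\OO(\omega_2)$, it follows that
$$ (1+K(\mu))^{-1}=1-\beta\mathsf G_S+\OO(\omega_2(|S|)). $$
For small $|S|$ we have $1/2\le1-\beta\mathsf G_S\le1$, and the eigenvalues of
$\Phi^*(1-\beta\mathsf G_S)\Phi$ are $b_j(S)$. The min-max principle yields
$0\le b_j(S)\le\beta\sigma_j(S)$ and $\nu_j=b_j(S)(1+\OO(\omega_2(|S|)))$.
Finally, $\tau\nu_j\le C|S|\le C\omega_2(|S|)$, so (\ref{two}) follows from
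(\ref{red}). \QED


\section{Proofs of Theorems~\ref{second} and \ref{branches}}

Throughout this section $d=n-1$. The vector $V_\epsilon$ enters through the
behaviour of the eigenfunctions at the origin.

\begin{lemma}\label{local}
For normalized $\varphi\in E$ we have, uniformly in $|x|\le\epsilon\le1/4$,
$$ \varphi(x)=\varphi(0)\,(1+\beta\,V_\epsilon\cdot x)+\OO(\epsilon). $$
\end{lemma}

\noindent{\sl Proof.} The first term in (\ref{eigen}) is Lipschitz, because
$\nabla G\in L^1(\R^n)$ and $\varphi$ is bounded. It remains to examine
$$ \int\big(G(x-y)-G(y)\big)\varphi(y)\,dm(y). $$
The region $|y|\ge1$ contributes $\OO(\epsilon)$ by the decay of $\nabla G$.
So does the region $|y|\le2\epsilon$, by (\ref{dyadic}); for $n=2$ we first
subtract $\ell/2\pi$ from both kernels. For $2\epsilon<|y|<1$, Taylor's
formula gives
$$ G(x-y)-G(y)=\frac{x\cdot y}{a_n|y|^n}
+\OO\big(\epsilon|y|^{2-n}+\epsilon^2|y|^{-n}\big), $$
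and the integral of the error is $\OO(\epsilon)$. Adding the annulus
$\epsilon<|y|\le2\epsilon$ to the integral of the leading term costs another
$\OO(\epsilon)$. Hence
$$ \varphi(x)-\varphi(0)=\frac\beta{a_n}\,x\cdot\int_{\epsilon<|y|<1}
\frac y{|y|^n}\,\varphi(y)\,dm(y)+\OO(\epsilon). $$
The last integral is $\OO(\ell)$. Choosing $\epsilon=|x|$, we see that
$|\varphi(y)-\varphi(0)|\le C|y|\ln(2/|y|)$ for $|y|\le1$. Replacing
$\varphi(y)$ by $\varphi(0)$ therefore changes the integral by $\OO(1)$. \QED
\medskip

\noindent{\sl Proof of Theorem~\ref{second}.} The subspace
$\{\varphi\in E;\:\varphi(0)=0\}$ has dimension at least $N-1$, and its
normalized elements are $\OO(\epsilon)$ on $S$ by Lemma~\ref{local}. Thus
$\sigma_j(S)\le C\epsilon^2|S|$ for $j<N$, and (\ref{one}) gives the first
claim. The numbers $b_j(S)$, $j<N$, obey the same bound, so $b_N(S)$ differs
from the trace $\sum_jb_j(S)$ by $\OO(\epsilon^2|S|)$.

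By Lemma~\ref{local},
$\sum_i\varphi_i(x)\overline{\varphi_i(y)}=\Pi(0)+\OO(\epsilon\ell)$ for
$x,y\in S$. Since $|S|=\OO(\epsilon^{n-1})$, relations (\ref{two}) and
(\ref{schur}) yield
\begin{equation}\label{trace}
\lambda_N(S)=\mu+\beta\int_S\Pi\,dm-\beta^2\Pi(0)\int_S\!\int_SG(x-y)\,
dm(x)\,dm(y)+\OO(\rho|S|),
\end{equation}
where $\rho=\epsilon^2\ell$ for $n\ge3$ and $\rho=\epsilon$ for $n=2$.

For $n\ge3$ the difference between $G(x)$ and $|x|^{2-n}/((n-2)a_n)$ is
$\OO(|x|^{3-n})$. By (\ref{dyadic}) it contributes $\OO(\epsilon^2|S|)$, which
proves (\ref{newton}). The double integral in (\ref{trace}) is
$\OO(\epsilon|S|)$ for $n\ge3$. For $n=2$ it equals
$|S|^2\ell/2\pi+\OO(\epsilon|S|)$, by (\ref{dyadic}) and the relation
$2\pi G(x)=\ell+\ln(\epsilon/|x|)+\OO(1)$. Finally, Lemma~\ref{local} gives
$$ \Pi(x)=\Pi(0)(1+2\beta V_\epsilon\cdot x)+\OO(\epsilon)\quad\mbox{on }S. $$
Inserting these facts into (\ref{trace}) we arrive at (\ref{log}). \QED
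\medskip

\noindent{\sl Proof of Theorem~\ref{branches}.} In view of (\ref{one}) it is
enough to find $\sigma_j(S_\epsilon)$. Up to the factor
$\epsilon^{n-1}(1+\OO(\epsilon))$, these are the squared singular values of
$$ \Psi_\epsilon:E\to L^2(\Omega),\qquad
(\Psi_\epsilon\varphi)(\xi):=\varphi(X(\epsilon\xi)). $$
On $\bigcap_rE_r$ this map is $\OO(\epsilon^M)$ for every $M$. Replacing it by
zero there changes the singular values by the same amount, so we may restrict
attention to the orthogonal complement $F:=\bigoplus_rF_r$.

Let $\Psi$ and $\Delta_\epsilon$ act on $F_r$ as $\pi_r$ and as multiplication
by $\epsilon^r$, respectively. Taylor's formula gives
$\Psi_\epsilon=(\Psi+\OO(\epsilon))\Delta_\epsilon$. The map $\pi_r$ is
injective on $F_r$, and a nonzero polynomial cannot vanish a.e. on $\Omega$.
Hence $\Psi$ is injective, each $Q_r$ is positive definite, and
$\|\Psi_\epsilon\varphi\|=(1+\OO(\epsilon))\|\Psi\Delta_\epsilon\varphi\|$.

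For $\varphi\in F_r$ let $\tilde\Psi\varphi$ be the component of
$\pi_r\varphi$ orthogonal to $\sum_{i<r}\pi_iF_i$. The spaces $\tilde\Psi F_r$
are mutually orthogonal, and $\Psi=\tilde\Psi(1+L)$ with
$LF_r\subset\bigoplus_{i<r}F_i$. Therefore
$$ \Psi\Delta_\epsilon=\tilde\Psi\Delta_\epsilon
\,(1+\Delta_\epsilon^{-1}L\Delta_\epsilon),\qquad
\Delta_\epsilon^{-1}L\Delta_\epsilon=\OO(\epsilon). $$
So the singular values of $\Psi_\epsilon$ and $\tilde\Psi\Delta_\epsilon$
agree up to factors $1+\OO(\epsilon)$. The form
$\|\tilde\Psi\Delta_\epsilon\varphi\|^2$ is the orthogonal sum of the forms
$\epsilon^{2r}Q_r$, and the claim follows. \QED


\section{Supports of higher codimension}

In codimension two or more the interaction is no longer a form perturbation
and has to be renormalized. We replace (H.1) by the following hypothesis.
\begin{description}
\item{(H.3)} The support $\Gamma$ of $m$ is compact, and
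$c_0^{-1}r^d\le m(B(x,r))\le c_0r^d$ for $x\in\Gamma$ and $0<r\le1$, where
$d>0$ and $k:=n-d\in[2,4)$.
\end{description}
Let $\alpha$ be a bounded real Borel function on $\Gamma$, which plays the
role of the coupling parameter, and put
$$ \alpha_\kappa(x):=\alpha(x)+\int(G-G_\kappa)(x-y)\,dm(y). $$
This function is bounded, because $G-G_\kappa=(\kappa^2-1)G*G_\kappa$ and any
convolution $G_\kappa*G_{\kappa'}$ is $\OO(|x|^{4-n})$ for $n\ge5$,
logarithmic for $n=4$, and bounded for $n=3$. As $\kappa\to\infty$ it tends
uniformly to $+\infty$, because $\int_{|x-y|>\delta}G(x-y)\,dm(y)$ does so as
$\delta\to0$. Fix $\kappa$ such that $\alpha_\kappa\ge1$ and define
\begin{align*}
\mathcal E[\phi]&:=\frac12\iint G_\kappa(x-y)\,|\phi(x)-\phi(y)|^2\,
dm(x)\,dm(y),\\
\theta[\phi]&:=\mathcal E[\phi]+\int\alpha_\kappa|\phi|^2dm.
\end{align*}
The form $\theta$ is closed on
$\mathcal F:=\{\phi\in L^2(\Gamma);\:\theta[\phi]<\infty\}$, which contains
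the Lipschitz functions. Let $\Theta$ be the associated operator.

For a Borel set $S\subset\Gamma$, let $\mathcal F_S$ consist of the elements
of $\mathcal F$ vanishing a.e. on $S$. Denote by $\Theta_S^{-1}g$ the unique
$\phi\in\mathcal F_S$ such that $\theta[\phi,w]=(g,w)$ for all
$w\in\mathcal F_S$. The map $\mathcal G\phi:=G_\kappa*(\phi m)$ is bounded
from $L^2(\Gamma)$ to $L^2(\R^n)$, and we define the self-adjoint operator
$H_S$ by
\begin{equation}\label{krein}
(H_S+\kappa^2)^{-1}:=(-\Delta+\kappa^2)^{-1}
+\mathcal G\,\Theta_S^{-1}\mathcal G^*.
\end{equation}
This is the usual Krein-type construction of an interaction supported by
$\Gamma\setminus S$, and it does not depend on $\kappa$; see \cite{Te,Po}. For
a loop in $\R^3$, a suitable $\alpha$ gives the operator of \cite{EK}.

Let $H:=H_\emptyset$ satisfy (H.2) with $\mu=-\kappa_0^2<0$, and put
$b:=\mu+\kappa^2>0$. To $\psi\in E$ we assign its \emph{charge}
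$\phi_\psi:=b\,\Theta^{-1}\mathcal G^*\psi$. By (\ref{krein}) we have
$\psi-b(-\Delta+\kappa^2)^{-1}\psi=\mathcal G\phi_\psi$, that is,
$$ \psi=G_{\kappa_0}*(\phi_\psi m). $$
In analogy with \cite{Co,AFHL,AFN} we introduce
$$ \capa(S,\phi):=\min\{\theta[w];\:w-\phi\in\mathcal F_S\},\qquad
\capa(S):=\capa(S,1). $$
Let $c_j(S)$ be the eigenvalues of the form $\psi\mapsto\capa(S,\phi_\psi)$ on
$E$. For a bounded Borel set $\Omega\subset\R^d$ we also put
$$ \mathcal C(\Omega):=\inf\int_{\R^d}|\xi|\,|\hat w(\xi)|^2d\xi, $$
the infimum being taken over compactly supported $w\in H^{1/2}(\R^d)$ equal to
$1$ a.e. on $\Omega$. The Fourier transform is the unitary one, and $|\Omega|$
will denote the Lebesgue measure.

\begin{theorem}\label{codim}
Assume (H.3), and (H.2) with $\mu<0$.
\begin{description}
\item{(i)} Let $0<\eta<\min\{1,(4-k)/d\}$. If $\capa(S)$ is small enough, the
spectrum of $H_S$ in $I$ consists of exactly $N$ eigenvalues, and
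$$ \lambda_j(S)-\mu=c_j(S)\big(1+\OO(\capa(S)^\eta)\big),\qquad 1\le j\le N. $$
\item{(ii)} The charges are continuous on $\Gamma$. Let $0\in\Gamma$, let
$\{\psi_i\}$ be an orthonormal basis of $E$, and put
$\Pi_0:=\sum_i|\phi_{\psi_i}(0)|^2$. If the sets $S_\epsilon$ shrink to the
origin and $\capa(S_\epsilon)\to0$, then
$$ \lambda_j(S_\epsilon)=\mu+\delta_{j,N}\,\Pi_0\capa(S_\epsilon)
+o(\capa(S_\epsilon)). $$
\item{(iii)} Suppose that near the origin $\Gamma$ is a $C^1$ manifold and $m$
is its surface measure. Let $X$ be a parametrization with $X(0)=0$ and $DX(0)$
an isometry, and let $S_\epsilon=X(\epsilon\Omega)$, where $\Omega\subset\R^d$
is a bounded Borel set with $|\Omega|>0=|\partial\Omega|$. Then, as
$\epsilon\to0$,
$$ \capa(S_\epsilon)\sim\begin{cases}
\dfrac{|\Omega|}{2\pi}\,\epsilon^d\ln\dfrac1\epsilon,&k=2,\\[2ex]
\dfrac{\mathcal C(\Omega)}{4\pi}\,\epsilon^{d-1},&k=3,\ d\ge2,\\[2ex]
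\dfrac1{4\ln(1/\epsilon)},&k=3,\ d=1.\end{cases} $$
\end{description}
\end{theorem}

\noindent{\sl Proof.} Let $\mathsf P_S$ be the $\theta$-orthogonal projection
onto the complement of $\mathcal F_S$ in $\mathcal F$, and put
$e_S:=\mathsf P_S1$. Then
$$ \capa(S,\phi)=\theta[\mathsf P_S\phi],\qquad
B_S:=\Theta^{-1}-\Theta_S^{-1}=\mathsf P_S\Theta^{-1}. $$
We begin with three consequences of the maximum principle,
\begin{gather}
\|\Theta^{-1}g\|_\infty\le\|g\|_\infty,\qquad
|\mathsf P_S\phi|\le\|\phi\|_{L^\infty(S)}\,e_S, \label{max}\\
\int e_S\,dm\le\int\alpha_\kappa e_S\,dm=\capa(S). \label{mass}
\end{gather}
In (\ref{max}) it suffices to consider real functions, since we may multiply
by a phase and take real parts. The first bound follows by testing the
equation $\Theta w=g$ with $(\pm w-\|g\|_\infty)_+$. Next, suppose that
$\phi\ge0$ on $S$ and put $h=\mathsf P_S\phi$. The negative part $h_-$ belongs
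to $\mathcal F_S$, so $0=\theta[h,h_-]\le-\theta[h_-]$, and therefore $h\ge0$.
This gives $e_S\ge0$ and, when applied to $\|\phi\|_{L^\infty(S)}\pm\phi$, the
second bound. Relation (\ref{mass}) follows from
$\theta[e_S]=\theta[e_S,1]$.
\smallskip

(i) We have $0\le B_S\le1$ in $L^2(\Gamma)$, and
$\|B_S\|_{L^\infty\to L^1}\le\capa(S)$ by (\ref{max}) and (\ref{mass}). The
Riesz--Thorin theorem gives
$$ \|B_S\|_{L^p\to L^{p'}}\le\capa(S)^\eta,\qquad 1/p=(1-\eta)/2. $$
By the choice of $\eta$, a kernel $(G_\kappa*G_{\kappa'})(x-y)$ belongs to
$L^{1/(1-\eta)}(\Gamma)$ in each variable, uniformly in the other. By Young's
inequality it maps $L^r(\Gamma)$ to $L^q(\Gamma)$ whenever
$0\le1/r-1/q\le\eta$. In particular, $\mathcal G^*\mathcal G$ maps $L^{p'}$ to
$L^p$, so $\mathcal G$ is bounded from $L^{p'}(\Gamma)$ to $L^2(\R^n)$. Hence
$$ D_S:=(H+\kappa^2)^{-1}-(H_S+\kappa^2)^{-1}
=\mathcal GB_S\mathcal G^*\ge0,\qquad \|D_S\|\le C\capa(S)^\eta. $$
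Apply Lemma~\ref{reduction} to $A=-(H+\kappa^2)^{-1}$, its eigenvalue $-1/b$,
and $W=D_S^{1/2}$. For $\psi\in E$ we have
$(D_S\psi,\psi)=b^{-2}\capa(S,\phi_\psi)$. Thus
$$ \frac{\lambda_j(S)-\mu}{b\,(\lambda_j(S)+\kappa^2)}
=\frac1b-\frac1{\lambda_j(S)+\kappa^2}
=\frac{c_j(S)}{b^2}\,\big(1+\OO(\|D_S\|)\big). $$
Since both sides are $\OO(\|D_S\|)$, we have
$\lambda_j(S)+\kappa^2=b+\OO(\|D_S\|)$, and (i) follows.
\smallskip

(ii) A charge $\phi=\phi_\psi$ satisfies
$\Theta\phi=b\,(G_\kappa*G_{\kappa_0})*(\phi m)$. The operator $\Theta^{-1}$
is bounded in $L^q$ for $2\le q\le\infty$, by (\ref{max}) and interpolation.
Iterating the Young bound from (i), we find that $\phi$ and $\Theta\phi$ are
bounded. Therefore
\begin{equation}\label{bounded}
\mathcal E[\phi,w]=(g,w)\quad\mbox{for all }w\in\mathcal F,\qquad
\mbox{with }g\in L^\infty(\Gamma).
\end{equation}

For $k>2$ we use a theorem of Chen and Kumagai \cite[Thm~1.1]{CK}. It states
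that if a symmetric jump kernel on a set satisfying (H.3) is comparable to
$|x-y|^{-d-a}$ with $0<a<2$, then the Markov semigroup $P_t$ of the
corresponding form has a continuous integral kernel. It applies to
$\mathcal E$ with $a=k-2$. Hence $\phi=\int_0^\infty e^{-t}P_t(g+\phi)\,dt$ is
continuous, by dominated convergence.

For $k=2$ we argue directly, and we may assume that $\phi$ is real. Regarding
$G_\kappa$ as a function of the distance, put
\begin{gather*}
J_\delta(x,y):=G_\kappa(\max\{|x-y|,\delta\}),\qquad
\rho_\delta(x):=\int J_\delta(x,y)\,dm(y),\\
\phi_\delta(x):=\frac1{\rho_\delta(x)}\int J_\delta(x,y)\phi(y)\,dm(y).
\end{gather*}
By (H.3), $\min_\Gamma\rho_\delta\to\infty$ as $\delta\to0$, and this is true
for every $k\ge2$. For $k=2$ we have
$|\nabla_xJ_\delta|\le C\max\{|x-y|,\delta\}^{-d-1}$, so $\phi_\delta$ has
Lipschitz constant $\OO(1/\delta)$. Let $\mathcal E_\delta$ be the form
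defined like $\mathcal E$ with the kernel $G_\kappa-J_\delta$, which is
non-negative and vanishes for $|x-y|\ge\delta$. In terms of
$u:=\phi-\phi_\delta$, equation (\ref{bounded}) reads
$\mathcal E_\delta[u,w]+(\rho_\delta u,w)=(g_\delta,w)$, where
$$ g_\delta(x):=g(x)-\int\big(G_\kappa(x-y)-J_\delta(x,y)\big)
\big(\phi_\delta(x)-\phi_\delta(y)\big)\,dm(y). $$
The integral is at most
$C\delta^{-1}\int_{B(x,\delta)}|x-y|^{1-d}dm(y)\le C$ in modulus. Testing with
$(\pm u-t)_+$, where $t=\|g_\delta\|_\infty/\min\rho_\delta$, we get
$\|u\|_\infty\le t\to0$. Thus $\phi$ is a uniform limit of Lipschitz
functions.

Now put $f:=\phi-\phi(0)$. From
$\mathsf P_S\phi=\phi(0)e_S+\mathsf P_Sf$ we obtain
$$ \capa(S,\phi)-|\phi(0)|^2\capa(S)
=\int\mathsf P_Sf\;\overline{\Theta\phi}\,dm
+\phi(0)\int\alpha_\kappa\,\overline{\mathsf P_Sf}\,dm. $$
By (\ref{max}) and (\ref{mass}), the right-hand side is at most
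$C\capa(S)\sup_S|f|$ in modulus. For $S=S_\epsilon$ this is
$o(\capa(S_\epsilon))$. The form $\psi\mapsto|\phi_\psi(0)|^2$ has the
eigenvalues $0,\dots,0,\Pi_0$, so (ii) follows from (i).
\smallskip

(iii) We compare $\theta$ with its flat counterpart. On $\R^d\subset\R^n$ the
jump form with kernel $G_\kappa$ is the Fourier multiplier
$$ s(\xi)=\int_{\R^k}\Big(\frac1{|\zeta|^2+\kappa^2}
-\frac1{|\zeta|^2+|\xi|^2+\kappa^2}\Big)\frac{d\zeta}{(2\pi)^k}, $$
so that $4\pi s(\xi)=\ln(1+|\xi|^2/\kappa^2)$ for $k=2$ and
$4\pi s(\xi)=\sqrt{|\xi|^2+\kappa^2}-\kappa$ for $k=3$. Put
$\theta^0[w]:=\int(1+s)|\hat w|^2d\xi$. Given $\delta\in(0,1)$, there are
$r,C_\delta>0$ such that
\begin{equation}\label{flat}
\big|\theta[w]-\theta^0[w\circ X]\big|\le\delta\,\theta^0[w\circ X]
+C_\delta\|w\|_2^2\quad\mbox{if }\ \mathrm{supp}\,w\subset X(B(0,r)).
\end{equation}
Indeed, the Jacobian of $X$ and the ratio
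$G_\kappa(X(\xi)-X(\xi'))/G_\kappa(\xi-\xi')$ tend to $1$ as $\xi,\xi'\to0$.
This controls the pairs of points in $B(0,2r)$. All other pairs on which the
integrand is nonzero are a positive distance apart, and they contribute
$\OO(\|w\|_2^2)$.

The upper bounds follow from (\ref{flat}) with the following trial functions.
In each case the squared $L^2$ norm is negligible compared with the stated
bound.
\begin{itemize}
\item For $k=2$ take $\chi(\xi/\epsilon)$, where $\chi\in C_0^\infty(\R^d)$
equals $1$ on $\Omega$. Its energy is asymptotic to
$\epsilon^d\ell\,\|\chi\|_2^2/2\pi$, and the infimum of $\|\chi\|_2^2$ is
$|\overline\Omega|=|\Omega|$.
\item For $k=3$, $d\ge2$, take $\chi(\xi/\epsilon)$ with $\chi$ almost
attaining $\mathcal C(\Omega)$. Note that $\mathcal C(\Omega)>0$ by the
Sobolev inequality.
\item For $k=3$, $d=1$, let $\Omega\subset(-M,M)$ and let $w$ be the boundary
value of the function $\min\{1,\ln_+(r/2|y|)/\ln(r/2M\epsilon)\}$ on the upper
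half-plane. Then $\int|\xi||\hat w|^2$ does not exceed the Dirichlet integral
of this function, which is $\pi/\ln(r/2M\epsilon)$, and
$\|w\|_2^2=\OO(\ell^{-2})$.
\end{itemize}
In particular, $\capa(S_\epsilon)\to0$.

For the lower bounds write $e=e_{S_\epsilon}$. For any small $\delta'>0$ we
have $G_\kappa\ge J_{\delta'}$, so (\ref{mass}) gives
$$ \capa(S_\epsilon)\ge\mathcal E[e]\ge\|e\|_2^2\,\min\rho_{\delta'}
-G_\kappa(\delta')\capa(S_\epsilon)^2. $$
Letting first $\epsilon\to0$ and then $\delta'\to0$, we see that
$\|e\|_2^2=o(\capa(S_\epsilon))$. Choose a Lipschitz function $0\le\chi\le1$
supported in $X(B(0,r))$ and equal to $1$ near the origin. Since
$\int G_\kappa(x-y)|x-y|^2dm(y)$ is bounded, we have
$\theta[\chi e]\le(1+\delta)\theta[e]+C\|e\|_2^2$. By (\ref{flat}), the
function $w:=(\chi e)\circ X$ then satisfies
$$ (1-\delta)\,\theta^0[w]\le(1+\delta+o(1))\capa(S_\epsilon),\qquad
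w=1\ \mbox{ a.e. on }\epsilon\Omega. $$
As $\delta$ is arbitrary, it remains to bound $\theta^0[w]$ from below.

If $k=3$ and $d\ge2$, scaling gives
$4\pi\theta^0[w]\ge\epsilon^{d-1}\mathcal C(\Omega)-\kappa\|w\|_2^2$, and the
last term is $o(\capa(S_\epsilon))$. In the other two cases we apply the
Schwarz inequality to $(w,1_{\epsilon\Omega})=\epsilon^d|\Omega|$ and get
$$ \theta^0[w]\ge\frac{\epsilon^d|\Omega|^2}{Z_\epsilon},\qquad
Z_\epsilon:=\int_{\R^d}\frac{|\widehat{1_\Omega}(\xi)|^2}
{1+s(\xi/\epsilon)}\,d\xi. $$
For $k=2$, the region $|\xi|<\sqrt\epsilon$ contributes
$\OO(\epsilon^{d/2})$. Outside it $\ell/(1+s(\xi/\epsilon))$ is bounded and
tends pointwise to $2\pi$, so $Z_\epsilon\sim2\pi|\Omega|/\ell$. For $k=3$,
$d=1$, we have $4\pi\epsilon(1+s(\xi/\epsilon))=|\xi|+\OO(\epsilon)$, $s\ge0$,
and $|\widehat{1_\Omega}(0)|^2=|\Omega|^2/2\pi$, so
$Z_\epsilon\sim4|\Omega|^2\epsilon\ell$. In all three cases the lower bound
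matches the upper one. \QED
\vspace{1em}

For $k=2$ it is enough that $\alpha$ be integrable, bounded from below, and
bounded near the origin. The charges are then continuous near the origin. To
see this, take a Lipschitz cut-off $\chi$ supported where $\alpha$ is bounded.
The function $\chi\phi$ satisfies (\ref{bounded}), because the commutator term
$\int G_\kappa(x-y)(\chi(x)-\chi(y))\phi(y)\,dm(y)$ is bounded. The rest of
the proof is unchanged. This extension includes the open arcs of \cite{EK},
for which $\alpha$ grows logarithmically at the endpoints.

Two points are not settled here. In codimension two and higher,
Theorem~\ref{codim}(i) determines every branch through the numbers $c_j(S)$,
but we have evaluated only the largest of them. An analogue of
Theorem~\ref{branches} would require higher regularity of the charges. We also
do not claim that the range of exponents $\eta$ is optimal.


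\end{document}
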